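\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\overline\Omega}
\newcommand{\bA}{\mathbf A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title[Regular points for the Zaremba problem]{Regular boundary points and the Zaremba problem with an oblique derivative in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Dirichlet--oblique derivative problem for uniformly elliptic operators in non-divergence form in a Lipschitz domain. The Dirichlet condition is imposed on a compact set with no regularity. We prove a necessary and sufficient Wiener criterion for the points of this set, with no modulus of continuity for the coefficients or the oblique field near the set. For H\"older continuous data the criterion is explicit: it is the Wiener test weighted by the Dirichlet Green function divided by the distance to the boundary. The regular points are then independent of the oblique field. They are the classical ones in $C^{1,\mathrm{Dini}}$ domains, but not always in $C^1$ domains.
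\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\bR^d$, $d\ge2$, be a bounded Lipschitz domain. We consider a uniformly elliptic operator in non-divergence form,
\[
Lu=a^{ij}D_{ij}u,\qquad \bA=(a^{ij}),
\]
and a vector field $\beta$ on $\partial\Omega$ that points strictly into $\Omega$. For a compact set $K\subset\cO$ and $f\in C(K)$, the Zaremba problem is
\begin{equation}\label{eq_z}
Lu=0\ \text{ in }\Omega\setminus K,\qquad
\beta\cdot Du=0\ \text{ on }\partial\Omega\setminus K,\qquad
u=f\ \text{ on }K.
\end{equation}
It describes the place where an obliquely reflected diffusion first meets $K$. The set $K$ may lie in $\partial\Omega$ or reach into $\Omega$, and it may be arbitrarily rough.

We ask at which points of $K$ the solution attains every continuous datum. The interesting points are the junction points, where the two boundary conditions meet. Our first result answers the question by a Wiener test, for bounded $\bA$ and $\beta$ that are locally H\"older continuous away from $K$. Our second result computes the capacity in this test when $\bA$ and $\beta$ are H\"older continuous everywhere.

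The problem has no variational structure, and the oblique condition cannot be removed by reflection across a Lipschitz boundary. These are more than technical obstacles. Even for $L=\Delta$ and constant $\beta$, we shall see that a line segment in a $C^1$ surface in $\bR^3$ can consist of regular points, although it is polar for the Neumann problem.

For the Dirichlet problem, Wiener's test \cite{Wiener} remains valid for divergence form operators with measurable coefficients \cite{LSW}. In non-divergence form it is valid for H\"older coefficients (Herv\'e \cite{Herve}), Dini coefficients (Krylov \cite{Krylov}), and coefficients of Dini mean oscillation (Dong, Kim, and Kim \cite{DKKa}, who treat the adjoint operator in \cite{DKKb}). It can fail for continuous coefficients \cite{Miller}. For these, Bauman \cite{Bauman85} found a test that involves a positive adjoint solution.

Less is known about mixed problems. Kerimov, Maz'ya, and Novruzov \cite{KMN} obtained a Wiener criterion for the Laplacian with the Neumann condition in a cylindrical domain; see also \cite{Kerimov}, and \cite{BM} for the $p$-Laplacian. The work closest to ours is that of Ibraguimov and Nazarov \cite{IN}, continued in \cite{CIN}. For measurable $\bA$ and $\beta$, they prove a Phragm\'en--Lindel\"of alternative at a junction point when a series of Landis $s$-capacities diverges. Their condition is sufficient only. It also requires a fixed share of the capacity in each spherical layer to lie away from the oblique part of the boundary. In the plane, there are criteria for obliquely reflected Brownian motion to reach a single boundary point \cite{VW,BuM}, and its stationary density can be described by conformal mapping \cite{BCMR}.

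To our knowledge, no necessary and sufficient condition for \eqref{eq_z} was available in Lipschitz domains, even for $L=\Delta$ and constant $\beta$. We obtain one from the positive solution $m$ of the adjoint boundary value problem. Following Bauman \cite{Bauman84}, Fabes and Stroock \cite{FS}, and Escauriaza \cite{Esc}, who worked in the interior, we show that $m$ is doubling and controls Green potentials from both sides, now up to the oblique boundary. The main new step identifies $m$ in terms of the Dirichlet Green function.

Section \ref{sec2} lists the assumptions and the theorems. Section \ref{sec3} constructs the Perron solution and the measure $m$, and Section \ref{sec4} relates potentials to capacity. The general criterion is proved in Section \ref{sec5}. Section \ref{sec6} treats H\"older coefficients and gives the examples.

\section{Main Results}\label{sec2}
Apart from $\partial\Omega$ itself, boundaries and open subsets of $\cO$ are understood in the relative topology of $\cO$. We write $\delta(x)=\dist(x,\partial\Omega)$.

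\begin{condition}\label{c1}
The matrix $\bA$ is defined on $\cO$, is symmetric, and has eigenvalues in $[\lambda,\lambda^{-1}]$, where $0<\lambda<1$. There are $M,R_0>0$ such that every $z\in\partial\Omega$ is the origin of orthonormal coordinates in which
\[
\Omega\cap B_{R_0}=\{x_d>\varphi(x')\}\cap B_{R_0}
\]
for an $M$-Lipschitz function $\varphi:\bR^{d-1}\to\bR$, and
\[
|\beta|\le\lambda^{-1},\qquad \beta_d-M|\beta'|\ge\lambda\qquad\text{on }\partial\Omega\cap B_{R_0}.
\]
\end{condition}

A continuous field $\beta$ satisfies this condition if, near each $z\in\partial\Omega$, the domain lies above a Lipschitz graph in the direction $\beta(z)$.

\begin{condition}\label{c2}
The set $K\subsetneq\cO$ is compact and contains a nonempty relatively open subset of $\partial\Omega$. The functions $\bA$ and $\beta$ are locally H\"older continuous on $\cO\setminus K$ and $\partial\Omega\setminus K$, respectively.
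\end{condition}

\begin{condition}\label{c3}
$\bA\in C^\alpha(\cO)$ and $\beta\in C^\alpha(\partial\Omega)$ for some $\alpha\in(0,1)$.
\end{condition}

Suppose first that Conditions \ref{c1} and \ref{c3} hold. Let $\mathcal T$ be the set of $u\in C^1(\cO)\cap C^2(\Omega)$ for which $Lu$ extends continuously to $\cO$. A probability measure $m$ on $\cO$ is \emph{invariant} if, for some finite measure $\nu\ge0$ on $\partial\Omega$,
\begin{equation}\label{eq_adj}
\int_{\cO}Lu\,dm+\int_{\partial\Omega}\beta\cdot Du\,d\nu=0\qquad\text{for all }u\in\mathcal T.
\end{equation}
This is the basic adjoint relationship of the theory of reflected diffusions \cite{HW}. Lemma \ref{l_m} shows that such a measure exists.

Under Conditions \ref{c1} and \ref{c2}, choose pairs $(\bA_j,\beta_j)$ that satisfy Condition \ref{c3}, satisfy Condition \ref{c1} with $R_0/2$ in place of $R_0$, and equal $(\bA,\beta)$ where $\dist(x,K)\ge1/j$. This is possible because the constraints in Condition \ref{c1} are convex. It suffices to interpolate, with a cutoff, between $(\bA,\beta)$ and $(\mathbf I,\sum_i\zeta_i\beta(z_i))$, where $\{\zeta_i\}$ is a fine partition of unity and $z_i\in\partial\Omega\cap\supp\zeta_i$. Let $m_j$ be an invariant measure for $(\bA_j,\beta_j)$. After passing to a subsequence, $m_j$ converges weakly to a measure $m$, which we call an \emph{adjoint measure}. Under Condition \ref{c3} we take all these sequences constant.

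For a measure $\mu\ge0$ and a compact set $E\subset\cO$, put
\begin{gather*}
I^r\mu(x)=\int_0^r\frac{\mu(B_t(x))}{m(B_t(x))}\,t\,dt,\\
\Capa(E,r)=\sup\{\mu(E):\supp\mu\subset E,\ I^r\mu\le1\text{ on }\cO\}.
\end{gather*}
For $x_0\in\partial K$, put
\[
\Gamma(r)=\frac{r^2\,\Capa(K\cap\overline B_r(x_0),r)}{m(B_r(x_0))}.
\]

\begin{main}\label{t1}
Under Conditions \ref{c1} and \ref{c2}, let $m$ be any adjoint measure. A point $x_0\in\partial K$ is regular, in the sense of Definition \ref{d_reg}, if and only if
\begin{equation}\label{eq_w1}
\sum_k\Gamma(2^{-k})=+\infty.
\end{equation}
Problem \eqref{eq_z} has a solution in $C(\cO)$ for every $f\in C(K)$ if and only if \eqref{eq_w1} holds at every point of $\partial K$. Such a solution is unique.
\end{main}

To state the explicit test, fix $y_0\in\Omega$. Let $G_y$ be the Dirichlet Green function in $\Omega$, with pole $y_0$, of the constant coefficient operator $a^{ij}(y)D_{ij}$. Define
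\[
w(y)=\frac{\min\{G_y(y),1\}}{\delta(y)},\qquad
\capa_w(E,B)=\inf\int_\Omega|D\phi|^2w\,dx.
\]
The infimum is over Lipschitz functions $\phi$ on $\cO$ with $\phi\ge1$ on $E$ and $\phi=0$ outside the ball $B$.

\begin{main}\label{t2}
Under Conditions \ref{c1}, \ref{c2}, and \ref{c3}, the invariant measure $m$ has a density $W$ with $C^{-1}w\le W\le Cw$ in $\Omega$. A point $x_0\in\partial K$ is regular if and only if
\begin{equation}\label{eq_w2}
\sum_k\frac{4^{-k}\,\capa_w\bigl(K\cap\overline B_{2^{-k}}(x_0),B_{2^{1-k}}(x_0)\bigr)}
{\int_{\Omega\cap B_{2^{-k}}(x_0)}w\,dx}=+\infty.
\end{equation}
In particular, the regular points do not depend on $\beta$.
\end{main}

\begin{main}\label{t3}
In the setting of Theorem \ref{t2}, suppose that $x_0\in\Omega$ or that $\partial\Omega$ is $C^{1,\mathrm{Dini}}$ near $x_0$. Then $x_0$ is regular if and only if $K$ is not thin at $x_0$ in the classical sense. For $L=\Delta$ in $\bR^3$, the ``if'' part can fail on an edge of a cube, and the ``only if'' part can fail in a $C^1$ domain.
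\end{main}

\section{Preliminary}\label{sec3}
\subsection{Local estimates and solvability}
Let $U\subset\cO$ be open. A function $u\in C^1(U)\cap C^2(U\cap\Omega)$ is a \emph{classical supersolution} if $Lu\le0$ in $U\cap\Omega$ and $\beta\cdot Du\le0$ on $U\cap\partial\Omega$. Reversing the inequalities defines classical subsolutions, and a \emph{solution} is both. We use the following result of Lieberman \cite{L87}; see also \cite[Chapter 4]{Lbook}.

\begin{theorem}\label{t_L}
Under Conditions \ref{c1} and \ref{c3}, let $V$ and $f$ be H\"older continuous on $\cO$, with $V\ge0$ and $V\not\equiv0$. Then the problem $Lu-Vu=-f$ in $\Omega$, $\beta\cdot Du=0$ on $\partial\Omega$, has a unique solution in $C^1(\cO)\cap C^2(\Omega)$.

If $U'\Subset U$ and $u\in C^1(U)\cap C^2(U\cap\Omega)$ satisfies $\beta\cdot Du=0$ on $U\cap\partial\Omega$, then $\|u\|_{C^{1,\gamma}(U')}\le C(\sup_U|u|+\sup_{U\cap\Omega}|Lu|)$. Here $\gamma>0$ and $C$ do not depend on $u$.
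\end{theorem}

Near a boundary point we use the coordinates of Condition \ref{c1}, and set
\[
h(x)=x_d-\varphi(x'),\qquad \rho(x,y)=\max\{|x'-y'|,|h(x)-h(y)|\}.
\]
Then $h\simeq\delta$, and $\Lambda^{-1}|x-y|\le\rho(x,y)\le\Lambda|x-y|$ with $\Lambda=M+2$. Near an interior point we take for $\varphi$ a large negative constant and work in a ball disjoint from $\partial\Omega$.

The \emph{box} $Q_t(x)$ is the interior of $\{y\in\cO:\rho(x,y)\le t\}$, and $S_t(x)$ is its boundary. The set $S_t(x)$ is connected. All radii are taken so small that the sets involved stay in the coordinate patch. Until Section \ref{sec6}, the constants $c$, $C$ and those implicit in $\simeq$ depend only on $d$, $\lambda$, $M$, unless we say otherwise. We also put $M'=M+\lambda^2/2$, so that
\begin{equation}\label{eq_obl}
\beta_d-M'|\beta'|\ge\lambda/2.
\end{equation}

The next two lemmas are of a known type; compare \cite{IN} and \cite[Chapter 1]{Lbook}. They use only Condition \ref{c1}.

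\begin{lemma}[Growth lemma]\label{l_g}
Let $F$ be closed. Let $v\ge0$ be a classical supersolution in $Q_{4t}(x)\setminus F$ with lower limit at least $1$ at the points of $F\cap Q_{4t}(x)$. If $v\ge1$ in $B\setminus F$ for a ball $B\subset Q_{3t}(x)$ of radius $\sigma t$, then $v\ge c(\sigma)>0$ in $Q_{3t}(x)\setminus F$.
\end{lemma}

\begin{proof}
We compare $v$ with smooth functions $\psi\le1$ for which $L\psi>0$, and $\beta\cdot D\psi>0$ wherever $\partial\Omega$ is met. Then $v-\psi$ has no local minimum.

Let $s=c_0t$ with $c_0$ small. Hopf's radial barrier, used along a chain of balls, gives $v\ge c_1$ in $(Q_{7t/2}(x)\cap\{h\ge s\})\setminus F$. Next let $z\in\partial\Omega$ lie vertically below a point of $Q_{3t}(x)\cap\{h<s\}$, and put
\[
\ell(y)=y_d-z_d-M'\sqrt{|y'-z'|^2+s^2},\qquad
P=\{y\in\cO:\ell(y)>-2M's,\ h(y)<s\}.
\]
Since $M'>M$, we have $P\subset B_{Cs}(z)$, so $\overline P\subset Q_{7t/2}(x)$ for small $c_0$. Also $\ell\le s$ in $P$. Let
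\[
\psi=c_1e^{-p}\bigl(e^{p\ell/s}-e^{-2pM'}\bigr).
\]
We have $|D\ell|\ge1$ and $|D^2\ell|\le C/s$, so $L\psi>0$ for large $p$. By \eqref{eq_obl}, $\beta\cdot D\psi>0$. Since $\psi\le v$ on $\partial P\setminus F$, the same holds in $P\setminus F$. On the vertical segment above $z$ we have $\ell\ge-M's$, and hence $\psi\ge c$.
\end{proof}

Lemma \ref{l_g} implies the strong maximum principle for classical subsolutions. It also has the following consequence. If $v$ is bounded and continuous in $Q_{4t}(x)$, is a classical subsolution in $\{v>0\}$, and is nonpositive in a ball $B$ as above, then
\begin{equation}\label{eq_decay}
\sup_{Q_{3t}(x)}v^+\le(1-c(\sigma))\sup_{Q_{4t}(x)}v^+.
\end{equation}

\begin{lemma}[Harnack inequality]\label{l_h}
A nonnegative solution in $Q_{4t}(x)$ satisfies $\sup_{Q_{2t}(x)}u\le C\inf_{Q_{2t}(x)}u$.
\end{lemma}

\begin{proof}
We may assume $u(x+te_d)=1$. The interior Harnack inequality \cite[Chapter 9]{GT} and Lemma \ref{l_g} give $u\ge c$ in $Q_{2t}(x)$. The interior inequality also gives $u\le C(t/\min\{h,t\})^p$ in $Q_{3t}(x)$ for some $p>0$.

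Let $y$ maximize $(\frac52t-\rho(x,\cdot))^pu$ on $\overline Q_{5t/2}(x)$, and put $2s=\frac52t-\rho(x,y)$. Then $u\le2^pu(y)$ in $Q_s(y)$. Each of the boxes $Q_{4^{-l}s}(y)$, $l\le k$, contains a ball of comparable radius on which $u\le C_k(t/s)^p$. Applying \eqref{eq_decay} $k$ times, we get
\[
u(y)\le(1-c)^k2^pu(y)+C_k(t/s)^p.
\]
A large fixed $k$ gives $s^pu(y)\le Ct^p$, so $u\le C$ in $Q_{2t}(x)$.
\end{proof}

\begin{lemma}\label{l_d}
Under Conditions \ref{c1} and \ref{c3}, let $Q$ be a box with boundary $S$, and let $g\in C(S)$. Let $V\ge0$ and $f$ be H\"older continuous on $\cO$, with $V=0$ near $S$. There is a unique $u\in C(\overline Q)\cap C^1(Q)\cap C^2(Q\cap\Omega)$ with
\[
Lu-Vu=-f\ \text{ in }Q\cap\Omega,\qquad \beta\cdot Du=0\ \text{ on }Q\cap\partial\Omega,\qquad u=g\ \text{ on }S.
\]
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Put $\chi=\dist(\cdot,Q)$. Subtracting the solution that Theorem \ref{t_L} provides for the potential $V+\chi$, we may assume $f=0$. By uniform approximation, we may assume that $g$ is Lipschitz on $\cO$.

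Let $u_i$ solve $Lu_i-Vu_i=i\chi(u_i-g)$ in $\Omega$ and $\beta\cdot Du_i=0$ on $\partial\Omega$. Then $|u_i|\le\sup|g|$. By Theorem \ref{t_L} and the interior Schauder estimates, a subsequence converges in $Q$ to a function $u$ that satisfies the equation and the oblique condition. Comparison with quadratic polynomials in small balls shows that $u_i\to g$ locally uniformly in $\Omega\setminus\overline Q$.

Fix $y\in S$ and $\varepsilon>0$. Choose $s$ so small that $V=0$ and $|g-g(y)|<\varepsilon$ in $Q_s(y)$. In this box, $v_i=u_i-g(y)-2\varepsilon$ is a subsolution where it is positive. For small $s$, each set $Q_{4^{-l}s}(y)\setminus\overline Q$ contains a ball of radius comparable to $4^{-l}s$. Given $k$, we have $v_i\le0$ on the concentric balls of half the radius, for $l\le k$ and $i$ large. By \eqref{eq_decay}, $u\le g(y)+2\varepsilon+C(1-c)^k$ in $Q\cap Q_{4^{-k}s}(y)$. The lower bound is symmetric, so $u$ tends to $g(y)$ at $y$.
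\end{proof}

We write $N_Qf$ for the function in Lemma \ref{l_d} when $V=0$ and $g=0$. Comparison with a concave decreasing quadratic function of the last coordinate gives
\begin{equation}\label{eq_exit}
|N_{Q_t(x)}f|\le Ct^2\sup|f|.
\end{equation}

\subsection{Perron solutions}
Let Conditions \ref{c1} and \ref{c2} hold. On a box compactly contained in $\cO\setminus K$, the coefficients agree with $(\bA_j,\beta_j)$ for large $j$. Hence Theorem \ref{t_L} and Lemmas \ref{l_h} and \ref{l_d} show that the solutions satisfy Brelot's axioms on each component of $\cO\setminus K$. The constants are solutions.

From now on, \emph{supersolution} means a superharmonic function of this harmonic space. We use the standard facts about such functions \cite{CC,Herve}: the comparison principle, the pasting lemma, and the Perron construction. Classical supersolutions are supersolutions. The proof of Lemma \ref{l_g} uses only comparison with smooth functions, so it applies to all supersolutions when $F\supset K$.

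\begin{definition}\label{d_reg}
For $f\in C(K)$, let $\overline H_f$ be the infimum of the supersolutions $v$ in $\cO\setminus K$ such that $\liminf_{y\to x}v(y)\ge f(x)$ for all $x\in\partial K$. Let $\underline H_f=-\overline H_{-f}$. A point $x_0\in\partial K$ is \emph{regular} if $\overline H_f(x)$ and $\underline H_f(x)$ tend to $f(x_0)$ as $x\to x_0$, for every $f\in C(K)$.
\end{definition}

Both functions are solutions in $\cO\setminus K$, and $\min f\le\underline H_f\le\overline H_f\le\max f$.

\subsection{The invariant measure and Green potentials}
Here we assume Conditions \ref{c1} and \ref{c3}. The constants do not depend on the H\"older norms.

\begin{lemma}\label{l_m}
An invariant measure exists. For $z\in\partial\Omega$ and small $t$,
\begin{equation}\label{eq_mnu0}
t\,\nu(B_t(z))\le Cm(B_{Ct}(z)),\qquad m(B_{t/2}(z))\le Ct\,\nu(B_{3t}(z)).
\end{equation}
\end{lemma}

\begin{proof}
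At a maximum point of $u\in\mathcal T$, either $Lu\le0$ or $\beta\cdot Du\le0$. So the subspace $\{(Lu,\beta\cdot Du):u\in\mathcal T\}$ of $C(\cO)\times C(\partial\Omega)$ misses the open cone of strictly positive pairs. The Hahn--Banach theorem gives nonnegative measures $m$ and $\nu$, not both zero, that satisfy \eqref{eq_adj}.

Take $z=0$ and $\ell=x_d+M'\sqrt{|x'|^2+t^2}$. In the coordinate patch, $\ell\ge c|x|$ on $\cO$, and $\ell\le C_0t$ on $B_t$. Let $\zeta$ be smooth and nonincreasing, with $\zeta'=-1$ on $[0,C_0]$ and $\zeta=0$ on $[2C_0,\infty)$. The function $\psi=t\zeta(\ell/t)$ is supported in $B_{Ct}$ and satisfies $|L\psi|\le C/t$. By \eqref{eq_obl}, $\beta\cdot D\psi\le0$, with $\beta\cdot D\psi\le-\lambda/2$ on $B_t$. Testing \eqref{eq_adj} with $\psi$ gives the first inequality. In particular $m\ne0$, and we may normalize $m$.

For the second inequality, test with
\[
\psi=\Bigl[\bigl((|x+te_d|/2t)^{-p}-1\bigr)^+\Bigr]^3,
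\]
where $p$ is large. This function is supported in $\overline B_{2t}(-te_d)$. On $\cO$ it satisfies $|D\psi|\le C/t$ and $L\psi\ge0$, with $L\psi\ge ct^{-2}$ on $B_{t/2}$.
\end{proof}

The next proof adapts a comparison argument of Bauman \cite{Bauman84}.

\begin{lemma}\label{l_f}
Write $Q_s=Q_s(x)$. For every ball $B\subset Q_t$ of radius $\sigma t$, we have $m(Q_t)\le C(\sigma)m(B)$. If $f\ge0$ is H\"older continuous and vanishes outside $Q_t$, then
\begin{equation}\label{eq_flux}
\min_{\overline Q_{2t}}N_{Q_{4t}}f\simeq\frac{t^2}{m(Q_t)}\int f\,dm.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_1,f_2\not\equiv0$ be two such functions. Put $u_i=N_{Q_{4t}}f_i$ and $\theta_i=\min_{\overline Q_{2t}}u_i>0$. This minimum is attained on the connected set $S_{2t}$, so Lemma \ref{l_h} gives $\theta_i\le u_i\le C\theta_i$ on $S_{2t}$. Hence $v=\kappa u_1-u_2$ is positive on $S_{2t}$, where $\kappa=2C\theta_2/\theta_1$.

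Choose a smooth convex function $\Phi$ that vanishes near $(-\infty,0]$ and equals $s-s_0$, with $s_0$ constant, for $s\ge\frac12\min_{S_{2t}}v$. Define $\Theta=v-s_0$ in $Q_{2t}$, $\Theta=\Phi(v)$ in $Q_{4t}\setminus Q_{2t}$, and $\Theta=0$ elsewhere. Then $\Theta\in\mathcal T$, $\beta\cdot D\Theta=0$, and $L\Theta\ge f_2-\kappa f_1$. By \eqref{eq_adj},
\begin{equation}\label{eq_ratio}
\theta_1\int f_2\,dm\le C\theta_2\int f_1\,dm.
\end{equation}

Suppose that $0\le f_i\le1$ and that $f_i=1$ on a ball of radius $\sigma t/2$. Then $c(\sigma)t^2\le\theta_i\le Ct^2$. The upper bound is \eqref{eq_exit}, and the lower bound follows from a quadratic barrier in that ball and Lemma \ref{l_g}. Take $f_1\le1_B$ and let $f_2$ increase to $1_{Q_t}$. Then \eqref{eq_ratio} gives the first assertion.

Since $\cO$ is connected, every box therefore has positive measure. Using \eqref{eq_ratio} in both directions, with one function equal to $f$ and the other increasing to $1_{Q_t}$, we obtain \eqref{eq_flux}.
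\end{proof}

Thus $m$ is doubling on $\cO$. By \eqref{eq_mnu0} and a covering of the boundary by balls of radius $\sigma\le t$,
\begin{equation}\label{eq_mnu}
\nu(B_t(z))\simeq\frac{m(B_t(z))}t,\qquad
m(B_t(z)\cap\{\delta<\sigma\})\le C\sigma\,\nu(B_t(z))
\end{equation}
for $z\in\partial\Omega$. In particular, $m(\partial\Omega)=0$.

The following is a two-sided bound for the Green function in integrated form. Its proof is a dyadic argument of the kind used for Wolff potentials \cite{KM,TW}.

\begin{proposition}\label{p_pot}
Write $Q_s=Q_s(x_0)$. Let $f\ge0$ be H\"older continuous and vanish outside $Q_R$. Put $\mu=fm$ and $u=N_{Q_{4R}}f$. Then
\[
u(x)\simeq I^R\mu(x)+\frac{R^2\mu(\cO)}{m(Q_R)},\qquad x\in\overline Q_{2R}.
\]
\end{proposition}

\begin{proof}
Let $t_i=4^{-i}R/(32\Lambda)$ and $u_i=N_{Q_{t_i}(x)}f$ for $i\ge0$. By \eqref{eq_exit},
\[
u(x)=(u-u_0)(x)+\sum_{i\ge0}(u_i-u_{i+1})(x).
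\]
The difference $u_i-u_{i+1}$ is a nonnegative solution in $Q_{t_{i+1}}(x)$, and it equals $u_i$ on $S_{t_{i+1}}(x)$. We claim that
\begin{equation}\label{eq_dy}
c\,t_i^2\,\frac{\mu(Q_{t_i/8}(x))}{m(Q_{t_i}(x))}\le(u_i-u_{i+1})(x)\le C\,t_i^2\,\frac{\mu(Q_{2t_i}(x))}{m(Q_{t_i}(x))}.
\end{equation}

For the lower bound, let $\chi$ be a cutoff equal to $1$ on $Q_{t_i/8}(x)$ and to $0$ outside $Q_{t_i/4}(x)$. Then $u_i\ge N_{Q_{t_i}(x)}(\chi f)$, and we apply \eqref{eq_flux} and the minimum principle.

For the upper bound, let $\chi$ equal $1$ on $Q_{t_i}(x)$ and $0$ outside $Q_{2t_i}(x)$. Then $u_i\le v:=N_{Q_{8t_i}(x)}(\chi f)$. Lemmas \ref{l_h} and \ref{l_g} give
\[
(u_i-u_{i+1})(x)\le C\inf_{Q_{t_i/8}(x)}v\le C\min_{\overline Q_{4t_i}(x)}v,
\]
and we apply \eqref{eq_flux} again.

In the same way, $0\le(u-u_0)(x)\le C\min_{\overline Q_{2R}}u$. This minimum is at most $u(x)$ and is comparable to $R^2\mu(\cO)/m(Q_R)$. Summing \eqref{eq_dy} and using the doubling property proves the estimate.
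\end{proof}

\section{Potential and Capacity}\label{sec4}
We return to Conditions \ref{c1} and \ref{c2} and fix $x_0\in\partial K$. Balls and boxes with no center shown are centered at $x_0$. The symbols $N^j_Q$ and $I^r_j$ refer to $(\bA_j,\beta_j)$ and $m_j$.

The measures $m_j$ are uniformly doubling, so $m$ is doubling. Given $\varepsilon>0$, weak convergence on a finite family of balls shows that, for all large $j$,
\begin{equation}\label{eq_mj}
m_j(B_t(x))\simeq m(B_t(x))\qquad\text{for }x\in\cO\text{ and all small }t\ge\varepsilon.
\end{equation}
If $\supp\mu\subset\overline B_r$ and $I^r\mu\le1$ on $\cO$, then $\mu(B_{r/2}(x))\le Cr^{-2}m(B_r(x))$ for every $x\in\cO$. Consequently,
\begin{equation}\label{eq_range}
\mu(\cO)\le Cr^{-2}m(B_r),\qquad I^{ar}\mu\le C(a)\quad\text{for each fixed }a\ge1.
\end{equation}

\begin{proposition}\label{p_cap}
Let $r$ be small. Put $R=3\Lambda r$, $E=K\cap\overline B_r$, and $E_\varepsilon=\{x\in\cO:\dist(x,E)\le\varepsilon\}$.
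\begin{enumerate}
\item[(a)] There is a continuous subsolution $u$ in $\cO\setminus K$ such that $0\le u\le1$, $u=0$ outside $Q_{4R}$, and $u\ge c\,\Gamma(r)$ in $Q_{2R}\setminus K$.
\item[(b)] For each $\eta>0$ there is $\varepsilon>0$ with the following property. For all large $j$, there is a H\"older continuous $f\ge0$, vanishing outside $Q_R$, such that $u=N^j_{Q_{4R}}f$ satisfies
\[
0\le u\le1,\qquad u\ge c\ \text{ on }E_\varepsilon,\qquad \int f\,dm_j\le C\Capa(E,r)+\eta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\mu$ supported in $E$ with $I^r\mu\le1$ and $\mu(E)\ge\frac12\Capa(E,r)$. For $\varepsilon<r/8$ and large $j$, put
\[
\chi_y(x)=(1-|x-y|/\varepsilon)^+,\qquad
f=\int\frac{\chi_y}{\int\chi_y\,dm_j}\,d\mu(y),\qquad \mu_j=fm_j.
\]
Then $\mu_j(\cO)=\mu(E)$ and $\mu_j(B_t(x))\le\mu(B_{t+\varepsilon}(x))$. By \eqref{eq_mj} and $I^r\mu\le1$,
\[
f(x)\le C\,\frac{\mu(B_\varepsilon(x))}{m(B_{2\varepsilon}(x))}\le C\varepsilon^{-2}.
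\]
Splitting the integral at $t=\varepsilon$ and using \eqref{eq_range}, we find $I^R_j\mu_j\le C$.

Let $v=N^j_{Q_{4R}}f$. Proposition \ref{p_pot} and the maximum principle give $0\le v\le C_0$ in $Q_{4R}$ and $v\ge c\,\Gamma(r)$ in $Q_{2R}$. Iterating \eqref{eq_decay} for the extension of $v$ by zero, we get $v\le C(\dist(\cdot,S_{4R})/R)^\gamma$ for some $\gamma>0$. All these bounds are uniform in $\varepsilon$ and $j$.

If $j>1/\varepsilon$, then $v$ is a solution for $(\bA,\beta)$ in $Q_{4R}\cap\{\dist(\cdot,K)>2\varepsilon\}$. Let $\varepsilon\to0$ and $j=j(\varepsilon)\to\infty$. A subsequence of $v/C_0$ converges to a solution in $Q_{4R}\setminus K$. Its extension by zero is the required subsolution.

(b) For $\varepsilon<r/4$ and $k>0$, put $V=k\,(2\varepsilon-\dist(\cdot,E))^+$. Let $u$ be given by Lemma \ref{l_d} for $(\bA_j,\beta_j)$ in $Q_{4R}$, with potential $V$, source $V$, and $g=0$. Then $0\le u\le1$, and $u=N^j_{Q_{4R}}f$ with $f=V(1-u)\ge0$.

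As in the proof of Lemma \ref{l_d}, $u\to1$ locally uniformly in $\Omega\cap\{V>0\}$ as $k\to\infty$. We fix $k$ so large that every point of $E_\varepsilon$ lies within distance $\varepsilon/2$ of a ball of radius $c\varepsilon$ on which $u\ge\frac12$. Lemma \ref{l_g} then gives $u\ge c$ on $E_\varepsilon$.

The measure $\mu_{\varepsilon,j}=fm_j$ is supported in $E_{2\varepsilon}$. By Proposition \ref{p_pot}, its mass is bounded uniformly in $\varepsilon$ and $j$, and $I^r_j\mu_{\varepsilon,j}\le C$ on $\overline Q_{2R}$. Outside $Q_{2R}$ this potential vanishes. Let $\mu$ be a weak limit along any sequences $\varepsilon_i\to0$ and $j_i\to\infty$. Then $\supp\mu\subset E$, and $I^r\mu\le C$ by \eqref{eq_mj} and Fatou's lemma. Therefore
\[
\limsup_{\varepsilon\to0}\,\limsup_{j\to\infty}\,\mu_{\varepsilon,j}(\cO)\le C\Capa(E,r),
\]
which proves (b).
\end{proof}

\section{Wiener criterion: bounded coefficients}\label{sec5}

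\begin{proof}[Proof of Theorem \ref{t1}]
\textbf{(Necessity)}
Suppose that the series in \eqref{eq_w1} converges. Put $r_k=4^{-k}$ and $U_k=Q_{r_k/(2\Lambda)}$, so that $\overline U_k\subset\overline B_{r_k/2}$. Let $n$ be large, to be fixed below. Choose $f\in C(K)$ with $0\le f\le1$, $f(x_0)=1$, and $f=0$ outside $U_{n+1}$. We show that $\underline H_f$ does not tend to $1$ at $x_0$.

We first claim that
\begin{equation}\label{eq_tau}
\underline H_f\le\tau\quad\text{on }\partial U_n\setminus K\qquad\text{for some }\tau<1.
\end{equation}
By Condition \ref{c2}, there is a ball $B$, centered outside $\cO$, that meets $\Omega$ and satisfies $\overline B\cap\partial\Omega\subset K$ and $x_0\notin\overline B$. We take $n$ so large that $\overline B\cap\overline U_n=\emptyset$.

Let $s$ be any subsolution in the class that defines $\underline H_f$. Then $v=1-s$ is a nonnegative supersolution with lower limit at least $1$ on $K\setminus U_{n+1}$. Hopf's radial barrier in $B$ bounds $v$ from below, off $K$, on a fixed ball in $\Omega\cap B$. Lemma \ref{l_g}, applied along a chain of boxes in the connected set $\cO\setminus\overline U_{n+1}$, then bounds $v$ from below on $\partial U_n\setminus K$. The bound is positive and independent of $s$, which proves \eqref{eq_tau}.

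Put $u=(\underline H_f-\tau)/(1-\tau)$, so that $u\le1$. Fix $N>n$, and let $K_\varepsilon=\{\dist(\cdot,K)\le\varepsilon\}$. By Proposition \ref{p_cap}(b), \eqref{eq_flux}, and Lemma \ref{l_g}, there are $\varepsilon>0$ and $j>1/\varepsilon$ with the following property. For $n\le k\le N$, there is a classical supersolution $P_k\ge0$ for $(\bA_j,\beta_j)$, defined near $\overline U_k$, such that
\begin{equation}\label{eq_P}
P_k\ge1\ \text{ on }\overline U_k\cap K_\varepsilon,\qquad
\inf_{U_{k+2}}P_k\le C\bigl(\Gamma(r_k)+2^{-k}\bigr).
\end{equation}

Let $g_k$ be the solution for $(\bA_j,\beta_j)$ in $U_{k+1}$ that equals $P_k$ on $\partial U_{k+1}$. Then $0\le g_k\le P_k$, and Lemma \ref{l_h} gives
\begin{equation}\label{eq_gk}
\sup_{U_{k+2}}g_k\le C\bigl(\Gamma(r_k)+2^{-k}\bigr).
\end{equation}
Define $\Psi_k=g_n+\dots+g_{k-1}+P_k$ on $\overline U_k$, with $\Psi_n=P_n$. We prove by induction that
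\[
u\le\Psi_k\quad\text{in }\overline U_k\setminus K.
\]
The inequality holds on $\partial U_k\setminus K$. For $k=n$ this is \eqref{eq_tau}, and for $k>n$ we have $\Psi_k\ge\Psi_{k-1}$ there. It holds on $(\overline U_k\cap K_\varepsilon)\setminus K$ by \eqref{eq_P}. In $U_k\setminus K_\varepsilon$ the two sets of coefficients agree, so the maximum principle gives it there too.

By \eqref{eq_P} and \eqref{eq_gk},
\[
\inf_{U_{N+2}}\Psi_N\le C\sum_{k\ge n}\bigl(\Gamma(r_k)+2^{-k}\bigr).
\]
The constant does not depend on $n$ or $N$. We fix $n$ so that the right side is less than $\frac12$. Then $\Psi_N(y_N)<\frac12$ at some $y_N\in U_{N+2}$. By \eqref{eq_P}, $y_N\notin K$, and so $u(y_N)<\frac12$. Letting $N\to\infty$, we obtain
\[
\liminf_{x\to x_0}\underline H_f(x)\le\frac{1+\tau}2<f(x_0).
\]
Thus $x_0$ is not regular.

\medskip
\noindent\textbf{(Sufficiency)}
We paste potentials on shrinking boxes, as in the planar argument of \cite[Section 6]{DKKb}. If \eqref{eq_w1} holds, then $\sum_k\Gamma(r_k)=\infty$ for $r_k=4^{-k}$ or for $r_k=2\cdot4^{-k}$. Let $R_k=3\Lambda r_k$, and let $u_k$ be given by Proposition \ref{p_cap}(a) with $r=r_k$. Let $f\in C(K)$ and $\varepsilon>0$. Choose $n$ so that $f\le f(x_0)+\varepsilon$ on $K\cap\overline Q_{4R_n}$. Put
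\[
a_k=1-\prod_{i=n}^k\bigl(1-c\,\Gamma(r_i)\bigr),
\]
with $c$ as in that proposition. Then $a_k\to1$.

Define $s_n=u_n$ and
\[
s_{k+1}=\begin{cases}
\max\{s_k,\ a_k+(1-a_k)u_{k+1}\}&\text{in }Q_{4R_{k+1}}\setminus K,\\
s_k&\text{elsewhere in }\cO\setminus K.
\end{cases}
\]
By induction, $s_k$ is a continuous subsolution, $0\le s_k\le1$, and $s_k\ge a_k$ in $Q_{2R_k}\setminus K$. Indeed, $\overline Q_{4R_{k+1}}\subset Q_{2R_k}$ and $u_{k+1}=0$ on $S_{4R_{k+1}}$, so the pasting lemma applies.

Since $s_k=0$ outside $Q_{4R_n}$, the supersolution $f(x_0)+\varepsilon+2(1-s_k)\sup|f|$ belongs to the class that defines $\overline H_f$. Letting $k\to\infty$ and then $\varepsilon\to0$, we get $\limsup_{x\to x_0}\overline H_f(x)\le f(x_0)$. The same bound for $-f$, together with $\underline H_f\le\overline H_f$, shows that $x_0$ is regular.

\medskip
Finally, if all points of $\partial K$ are regular, then $\overline H_f$, extended by $f$, is a solution of \eqref{eq_z} in $C(\cO)$. Conversely, a solution in $C(\cO)$ belongs to both Perron classes, so it equals $\overline H_f$ and $\underline H_f$. This gives uniqueness, and it shows that solvability for all $f$ makes every point of $\partial K$ regular.
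\end{proof}

\section{Wiener criterion: H\"older coefficients}\label{sec6}
We now add Condition \ref{c3}. Constants may also depend on $\Omega$, $y_0$, $\alpha$, and the H\"older norms.

In $\Omega$, the measure $m$ solves $D_{ij}(a^{ij}m)=0$. Hence it has a density $W$ \cite[Chapter 1]{BKRS}. This density is continuous, and it satisfies $\sup_{B_t}W\le C\inf_{B_t}W$ whenever $B_{4t}\subset\Omega$ \cite[Theorem 4.3]{GK}. By the doubling property,
\begin{equation}\label{eq_W}
W(y)\simeq t^{-d}m(B_t(x))\qquad\text{if }|x-y|\le Ct\text{ and }\delta(y)\ge ct.
\end{equation}

\subsection{The density of the invariant measure}
We test \eqref{eq_adj} with a harmonic function integrated along the oblique direction. Such integrals are classical in the oblique derivative problem; see \cite{KP}.

\begin{proposition}\label{p_W}
We have $W\simeq w$ in $\Omega$.
\end{proposition}

\begin{proof}
Both functions are comparable to $1$ on compact subsets of $\Omega$. So let $t_0=\delta(y)$ be small. Use the coordinates of Condition \ref{c1} at a nearest boundary point $z=0$. Put
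\[
\bA_0=\bA(y),\qquad L_0=a^{ij}(y)D_{ij},\qquad b=\beta(0),\qquad \Omega_0=\{x_d>\varphi(x')\}.
\]
Let $u_\infty>0$ solve $L_0u_\infty=0$ in $\Omega_0$ and vanish on $\partial\Omega_0$. Define
\[
\theta(s)=s^{d-2}u_\infty(se_d),\qquad q(s)=\nu(B_s)/\theta(s).
\]
We shall prove that
\begin{equation}\label{eq_q}
q(t_0)\simeq q(r_1)
\end{equation}
for a small $r_1$ that does not depend on $y$. This suffices. Indeed, $\nu(B_{r_1})\simeq1$, so \eqref{eq_W}, \eqref{eq_mnu}, and the boundary Harnack principle give
\[
W(y)\simeq t_0^{1-d}\nu(B_{t_0})\simeq\frac{u_\infty(t_0e_d)}{t_0\,u_\infty(r_1e_d)}\simeq\frac{G_y(y)}{\delta(y)}.
\]

\medskip
\noindent\emph{Step 1. The test function.}
Assume $d\ge3$, and let $t_0\le t\le r_1$. Let $v$ be the bounded solution of $L_0v=0$ in $\Omega_0$ with boundary values $g(x)=\min\{1,(2-|x|/t)^+\}$. Write
\[
s=s(x)=|x|+t,\qquad \omega(s)=\theta(t)/\theta(s).
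\]
After a linear change of variables, $L_0$ is the Laplacian. The Carleson estimate, boundary H\"older continuity, and the change of pole formula for harmonic measure in Lipschitz domains \cite{CFMS,JK} give the following for some $\gamma\in(0,1)$:
\begin{gather}
\theta(2\sigma)\simeq\theta(\sigma),\qquad
\theta(\sigma)\le C(\sigma/\sigma')^{d-2+\gamma}\theta(\sigma')\quad\text{for }\sigma\le\sigma',\label{eq_th}\\
v\le C\omega(s)\ \text{ in }\Omega_0,\qquad v\simeq\omega(s)\ \text{ where }h\simeq s,\label{eq_v}\\
|D^kv|\le C\omega(s)(h/s)^\gamma h^{-k},\qquad k=1,2.\label{eq_dv}
\end{gather}
Since $d\ge3$, \eqref{eq_th} implies
\begin{equation}\label{eq_pow}
\sigma'\omega(\sigma')\le C(\sigma/\sigma')^\gamma\,\sigma\,\omega(\sigma)\qquad\text{for }\sigma\le\sigma'.
\end{equation}

Define
\[
H(x)=\int_0^\infty v(x+\sigma b)\,d\sigma.
\]
By Condition \ref{c1}, $h(x+\sigma b)\simeq h(x)+\sigma$ and $s(x+\sigma b)\simeq s(x)+\sigma$. We integrate \eqref{eq_v} and \eqref{eq_dv} along the ray, using \eqref{eq_pow} for $\sigma\ge s$. This gives
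\begin{equation}\label{eq_H}
H\simeq s\,\omega(s),\qquad |DH|\le C\omega(s),\qquad |D^2H|\le C\omega(s)s^{-\gamma}h^{\gamma-1}.
\end{equation}
Moreover, $H\in C^1(\overline\Omega_0)$, $L_0H=0$, and $b\cdot DH=-v$.

\medskip
\noindent\emph{Step 2. The adjoint identity.}
By \eqref{eq_pow} and \eqref{eq_H}, there are $a\simeq r_1\omega(r_1)$ and a constant $C_1$, independent of $r_1$, such that
\[
H\ge2a\ \text{ for }|x|\le2r_1,\qquad H\le a\ \text{ for }|x|\ge C_1r_1.
\]
We require $C_1r_1$ to be much smaller than $R_0$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,a]$ and $\Phi'=1$ on $[2a,\infty)$. We choose it so that $\Phi''\le C/a$ everywhere and $\Phi''\ge c/a$ on $[\frac54a,\frac74a]$.

The function $\Phi(H(\cdot+\varepsilon b))$, extended by zero outside the coordinate patch, is smooth on $\cO$. We insert it in \eqref{eq_adj} and let $\varepsilon\to0$. Dominated convergence applies, because \eqref{eq_mnu} gives $m(\partial\Omega)=0$ and
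\begin{equation}\label{eq_layer}
\int_{B_\sigma}h^{\gamma-1}\,dm\le C\sigma^\gamma\nu(B_\sigma).
\end{equation}
Since $\Phi'(H)=1$ on the support of $g$, the result is
\begin{equation}\label{eq_id}
\int g\,d\nu=J+\mathcal R,
\end{equation}
where
\begin{align*}
J&=\int\Phi''(H)\,\bA DH\cdot DH\,dm,\\
\mathcal R&=\int\Phi'(H)\operatorname{tr}\bigl((\bA-\bA_0)D^2H\bigr)\,dm+\int\Phi'(H)(\beta-b)\cdot DH\,d\nu.
\end{align*}

We estimate the three terms of \eqref{eq_id}. First, $\int g\,d\nu\simeq\nu(B_t)=\theta(t)q(t)$.

Second, $\Phi''(H)$ vanishes unless $2r_1<|x|<C_1r_1$, and there $|DH|\le C\omega(r_1)$. Hence $J\le C\omega(r_1)m(B_{r_1})/r_1$. For the opposite bound, choose a point on the ray $\{\sigma b:\sigma>0\}$ where $H=\frac32a$. On a ball of radius $cr_1$ about it, we have $\frac54a\le H\le\frac74a$ and $|DH|\ge\lambda v\ge c\,\omega(r_1)$. By Lemma \ref{l_f} and \eqref{eq_mnu},
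\[
J\simeq\omega(r_1)\nu(B_{r_1})=\theta(t)q(r_1).
\]

Third, $|\bA-\bA_0|\le Cs^\alpha$ and $|\beta-b|\le Cs^\alpha$, because $t\ge t_0$. By \eqref{eq_H} and \eqref{eq_layer}, the region $s\simeq\sigma$ contributes at most
\[
C\sigma^\alpha\omega(\sigma)\nu(B_\sigma)=C\sigma^\alpha\theta(t)q(\sigma)
\]
to $|\mathcal R|$. We sum over dyadic $\sigma$ between $t$ and $2C_1r_1$, noting that $q(2\sigma)\simeq q(\sigma)$. This gives
\[
|\mathcal R|\le Cr_1^\alpha\,\theta(t)\,q^*,\qquad q^*:=\sup_{t_0\le\sigma\le r_1}q(\sigma)<\infty.
\]

\medskip
\noindent\emph{Step 3. Absorption.}
Dividing \eqref{eq_id} by $\theta(t)$, we obtain, for $t_0\le t\le r_1$,
\[
q(t)\le Cq(r_1)+Cr_1^\alpha q^*,\qquad q(r_1)\le Cq(t)+Cr_1^\alpha q^*.
\]
The constant does not depend on $r_1$. For small $r_1$, the first inequality gives $q^*\le Cq(r_1)$. After $r_1$ is decreased once more, the second gives $q(r_1)\le Cq(t)$. This proves \eqref{eq_q} for $d\ge3$.

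\medskip
\noindent\emph{Step 4. The plane.}
If $d=2$, add a variable $\xi\in\bR$. The measures $d\xi\otimes m$ and $d\xi\otimes\nu$ satisfy \eqref{eq_adj} for $D_\xi^2+L$ and $(0,\beta)$, with smooth compactly supported test functions. To see this, integrate the test function in $\xi$. These measures inherit the doubling property and \eqref{eq_mnu}, and $u_\infty$ is unchanged. Both $\nu(B_s)$ and $\theta(s)$ acquire a factor comparable to $s$. So Steps 1--3 in dimension three give \eqref{eq_q}.
\end{proof}

\subsection{The variational capacity}
The test \eqref{eq_w2} has the form found by Fabes, Jerison, and Kenig \cite{FJK} for degenerate equations in divergence form. Our weight need not belong to $A_2$, so we compare the two capacities directly.

\begin{lemma}\label{l_tr}
Let $R$ be small, and let $\phi$ be Lipschitz on $\cO$ and vanish outside $B_R=B_R(x_0)$. For every finite measure $\mu\ge0$ supported in $\cO\cap\overline B_R$,
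\begin{equation}\label{eq_tr}
\Bigl(\int|\phi|\,d\mu\Bigr)^2\le C\int|D\phi|^2\,dm\int I^{CR}\mu\,d\mu.
\end{equation}
Moreover, $\int\phi^2\,dm\le CR^2\int|D\phi|^2\,dm$.
\end{lemma}

\begin{proof}
For $x\in\cO\cap\overline B_R$, consider the cone
\[
\mathcal C(x)=\{y:(2M+1)|y'-x'|<y_d-x_d<3R\}.
\]
We have $\delta(y)\ge c|x-y|$ in this cone, and $\phi$ vanishes on its top. Integration along rays gives $|\phi(x)|\le C\int_{\mathcal C(x)}|D\phi(y)|\,|x-y|^{1-d}\,dy$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq_tr} is at most $C\int|D\phi|^2\,dm$ times
\[
\iint\int_{\mathcal C(x)\cap\mathcal C(\tilde x)}\frac{dy}{|x-y|^{d-1}|\tilde x-y|^{d-1}W(y)}\,d\mu(\tilde x)\,d\mu(x).
\]
By symmetry we may restrict to $|\tilde x-y|\le|x-y|$, and then $|x-y|\ge\frac12|x-\tilde x|$. By \eqref{eq_W}, the region $|x-y|\simeq t$ contributes at most $Ct^2/m(B_t(x))$ to the inner integral. Summing over dyadic $t$ between $\frac12|x-\tilde x|$ and $CR$ proves \eqref{eq_tr}.

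Now take $\mu=|\phi|m$. Averages over balls of a fixed radius are uniformly bounded operators on $L^2(m)$, since $m$ is doubling. Hence $\int I^{CR}\mu\,d\mu\le CR^2\int\phi^2\,dm$, and the last assertion follows from \eqref{eq_tr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $E=K\cap\overline B_r$. By Theorem \ref{t1} and Proposition \ref{p_W}, it remains to show that
\[
\Capa(E,r)\simeq\capa_w(E,B_{2r})\qquad\text{for small }r.
\]
Let $\mu$ and $\phi$ be admissible for the two capacities. By \eqref{eq_tr} and \eqref{eq_range}, $\mu(E)^2\le C\mu(E)\int|D\phi|^2\,dm$. Thus $\Capa(E,r)\le C\capa_w(E,B_{2r})$.

Conversely, take $u$ and $f$ from Proposition \ref{p_cap}(b), so that $u\ge c$ on $E$. Let $\Phi$ be smooth and convex, vanish near $(-\infty,0]$, and satisfy $\Phi''\ge1$ on $[c/2,1]$ and $\Phi'\le C$ on $[0,1]$. Then $\Phi(u)$, extended by zero, belongs to $\mathcal T$. By \eqref{eq_adj},
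\[
\int\Phi''(u)\,\bA Du\cdot Du\,dm=\int\Phi'(u)f\,dm\le C\bigl(\Capa(E,r)+\eta\bigr).
\]
Hence $\phi=(2u/c-1)^+$ satisfies $\int|D\phi|^2\,dm\le C(\Capa(E,r)+\eta)$. This function is Lipschitz, is at least $1$ on $E$, and vanishes outside $B_{Cr}$. Multiply it by a cutoff that equals $1$ on $B_r$ and $0$ outside $B_{2r}$. By the last assertion of Lemma \ref{l_tr}, the energy grows by at most a constant factor. Letting $\eta\to0$ gives the opposite inequality.
\end{proof}

\subsection{Comparison with the classical test}

\begin{proof}[Proof of Theorem \ref{t3}]
If $x_0\in\Omega$, then $w\simeq1$ near $x_0$. The same is true if $\partial\Omega$ is $C^{1,\mathrm{Dini}}$ near $x_0$, since then $G_y(y)\simeq\delta(y)$ there \cite{Widman}. Reflection across the graph, followed by a cutoff, shows that $\capa_w(E,B_{2r})$ is comparable to the usual capacity of the condenser $(E,B_{2r})$. So \eqref{eq_w2} is Wiener's series for $K$.

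For the examples, let $L=\Delta$, $d=3$, and $x_0=0$. Let $\Omega$ coincide near $0$ with $\Sigma\times\bR$, where $\Sigma$ is a planar domain, and write $\varrho=|(x_1,x_2)|$. Suppose that $F$ maps the part of $\Sigma$ near $0$ conformally onto a half-disc, with $\partial\Sigma$ going to the diameter. The boundary Harnack principle and Koebe's theorem give $w\simeq|F'|$ near $0$. We describe $K$ only near $0$, and add a distant piece of $\partial\Omega$ to meet Condition \ref{c2}. The field $\beta$ is any H\"older continuous oblique field.

First let $\Sigma$ be a quadrant, so that $w\simeq\varrho$. Let $K=\cO\cap\{\varrho\le x_3^2\}$. The set $K\cap B_r$ contains a cylinder of length $cr$ and radius $cr^2$. Its classical capacity is therefore at least $cr/\log(1/r)$, and $K$ is not thin at $0$. On the other hand, $\min\{1,(2-\varrho/r^2)^+\}$, multiplied by a cutoff in $x_3$, shows that
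\[
\capa_w(K\cap\overline B_r,B_{2r})\le Cr^3.
\]
Since $\int_{\Omega\cap B_r}w\simeq r^4$, the $k$th term of \eqref{eq_w2} is at most $C2^{-k}$. Thus $0$ is not regular.

Next let $\Sigma$ be the image of a small upper half-disc under
\[
Z(\zeta)=\zeta\,l^{-2},\qquad l=\log(i/\zeta).
\]
We have $Z'=l^{-2}(1+2/l)$, and the argument of $Z'$ tends to $0$ as $\zeta\to0$. Hence $Z$ is univalent, $\partial\Sigma$ is $C^1$ near $0$, and $w\simeq\log^2(1/\varrho)$. Let $K$ be the $x_3$-axis, which is classically polar and hence thin at $0$. Apply the Cauchy--Schwarz inequality on the rays that leave the axis perpendicularly within a fixed sector contained in $\Sigma$ near $0$. This gives
\[
\capa_w(K\cap\overline B_r,B_{2r})\ge cr\Bigl(\int_0^{2r}\frac{d\varrho}{\varrho\log^2(1/\varrho)}\Bigr)^{-1}\ge cr\log(1/r).
\]
Since $\int_{\Omega\cap B_r}w\simeq r^3\log^2(1/r)$, the $k$th term of \eqref{eq_w2} is at least $c/k$. Thus $0$ is regular.
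\end{proof}

\end{document}
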